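# A short proof of the null limit theorem for the cusum test of a tail index change

Claude

*Autonomous unpublished manuscript*

Kim and Lee (2009) showed that two cusum statistics, formed from the largest observations of a stationary $\beta$-mixing series with Pareto-type marginal distribution, converge after scaling to the supremum of the modulus of a Brownian bridge. We give a short proof of this theorem under its original hypotheses. A single invariance principle for bounded summands yields the limit at a deterministic threshold, and its zero-variance case justifies the passage to the random threshold. The proof also shows that the second-order condition is unnecessary when the marginal distribution is continuous.

## 1. Introduction

Inference on extremes usually presupposes that the tail of the distribution stays the same throughout the sample. Quintos, Fan and Phillips (2001) tested this assumption by comparing Hill's estimator (cf. Hill (1975)) across subsamples. For later tests of this type, we refer to Kim and Lee (2011); Hoga (2017); and Betken, Giraudo and Kulik (2023). Kim and Lee (2009) instead fixed one threshold, the $k$th largest observation, and formed the cusum of the exceedance indicators and that of the logarithmic excesses. Their main result, Theorem 1 of that paper, gives the null limits of both statistics for $\beta$-mixing data. That theorem and its corollary are our subject. We do not treat their results on autoregressive residuals or on locating the change.

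The original proof rests on six lemmas. Two give uniform second-order expansions of the tail, using results of Hsing (1991). Three establish stochastic equicontinuity in time and in the threshold. The last is an invariance principle, proved separately for the two statistics. The conclusion also invokes the asymptotic normality of the intermediate order statistic.

The indicator statistic has since been studied as a test for heteroscedastic extremes, by Einmahl, de Haan and Zhou (2016) under independence and by Bücher and Jennessen (2024) under $\beta$-mixing. Both go through the weak convergence of a two-parameter tail empirical process. Bücher and Jennessen assume continuous marginals, multivariate regular variation and moment bounds on cluster sizes and their increments, so their result does not contain that of Kim and Lee. For related cusum tests under another dependence condition, see Kim and Hwang (2020), and for random thresholds in general, see Drees and Knežević (2020). We know of no proof of the full theorem other than the original one.

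Our proof treats the cusum as a seminorm on functions of the observations, and uses three observations.

* An invariance principle for bounded summands is enough, provided that the limiting variance may be zero. The zero-variance case compares two nearby thresholds uniformly in time, so that no equicontinuity lemma is needed. The logarithmic excesses reduce to the bounded case by a truncation which, with probability tending to one, changes no observation.
* The random threshold has to be analysed only for the indicators. The logarithmic excess is an integral of indicators, and the seminorm property then settles the second statistic in one line.
* The second-order condition is needed only to ensure that the atoms of the marginal distribution are small. This follows from the condition at a single, suitably chosen argument, without any uniform second-order theory.

Several ingredients are classical. The blocking is that of Bernstein (1927), and the comparison on a finite grid is that of the Glivenko–Cantelli theorem, as applied to sample quantiles by Bahadur (1966). Both devices also occur in Kim and Lee (2009), as does the variance bound (3.2) below. The integral representation of Hill's estimator is standard (see, e.g., Betken *et al.* (2023)).

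Section 2 states the theorem, and Section 3 proves it.

## 2. Main results

Let $\{X_i\}$ be non-negative random variables. Throughout we work under the null hypothesis $\mathcal H_0$ that $\{X_i\}$ is strictly stationary and that its marginal distribution $F$ satisfies

$$\bar F(x):=1-F(x)=x^{-\alpha}L(x),$$

with $\alpha>0$ and $L$ slowly varying at $\infty$. We write $RV_\rho$ for the class of measurable functions that vary regularly at $\infty$ with exponent $\rho$. The mixing coefficients are

$$\beta(l)=\sup_m \mathrm E\Big\{\sup_{D\in\sigma(X_i:\,i>m+l)}|P(D\mid X_1,\dots,X_m)-P(D)|\Big\}.$$

Let $k=k_n$ be integers with $k\to\infty$ and $k=\mathrm o(n)$, let $X_{(k)}$ be the $k$th largest of $X_1,\dots,X_n$, and put $b(x)=\inf\{y:F(y)\ge1-1/x\}$. For $\varphi_1(x)=I(x>0)$ and $\varphi_2(x)=x_+$, the test statistics are

$$T_n(\varphi)=\frac1{\sqrt k}\max_{1\le l\le n}\left|\sum_{i=1}^l\varphi\Big(\log\frac{X_i}{X_{(k)}}\Big)-\frac ln\sum_{i=1}^n\varphi\Big(\log\frac{X_i}{X_{(k)}}\Big)\right|.$$

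The conditions of Kim and Lee (2009) are the following.

**(A1)** For some positive integers $r=r_n$, we have $r^2=\mathrm o(k)$ and $(n/r)\beta([\varepsilon r])\to0$ for every $\varepsilon>0$.

**(A2)** For some $\gamma\le0$, some $K,A\in\mathbb R$ and some positive $g\in RV_\gamma$, we have $\sqrt k\,g(b(n/k))\to A$ and

$$\lim_{x\to\infty}\frac{L(\lambda x)/L(x)-1}{g(x)}=\kappa(\lambda):=K\int_1^\lambda t^{\gamma-1}\,\mathrm dt\qquad\text{for every }\lambda>0.$$

**(A3)** Put $Y_i=(\log X_i-\log b(n/k))_+$. There are $\omega,\chi\ge0$ such that, for every $0<\varepsilon<1$ and with $q=[\varepsilon r]$,

$$\frac{2n}{qk}\sum_{1\le i<j\le q}\operatorname{Cov}\{I(Y_i>0),I(Y_j>0)\}\to\omega,\qquad \frac{2\alpha^2n}{qk}\sum_{1\le i<j\le q}\operatorname{Cov}(Y_i,Y_j)\to\chi.$$

Since $[\varepsilon r]$ appears in a denominator, **(A3)** presupposes that $r\to\infty$. Below, $B$ is a standard Brownian motion and $B^\circ(t)=B(t)-tB(1)$.

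**Theorem 1.** *Assume* **(A1)** *and* **(A3)**, *and assume either that* **(A2)** *holds or that $F$ is continuous. Then, under $\mathcal H_0$,*

$$\frac1{\sqrt{1+\omega}}T_n(\varphi_1)\Rightarrow\sup_{0\le t\le1}|B^\circ(t)|.\tag{2.1}$$

*If, moreover,*

$$(k\vee r^3)\,e^{-\varepsilon\sqrt k/r}\to0\qquad\text{for every }\varepsilon>0,\tag{2.2}$$

*then*

$$\frac{\alpha}{\sqrt{2+\chi}}T_n(\varphi_2)\Rightarrow\sup_{0\le t\le1}|B^\circ(t)|.\tag{2.3}$$

With **(A2)**, this is exactly Theorem 1 of Kim and Lee (2009). For continuous $F$, it requires neither second-order regular variation nor the accompanying restriction on the growth of $k$. This is to be expected for the rank statistic $T_n(\varphi_1)$, but it holds for $T_n(\varphi_2)$ as well.

For independent observations, we may take $r=[k^{1/4}]$ and obtain the following.

**Corollary 1.** *If the $X_i$ are i.i.d., and either* **(A2)** *holds or $F$ is continuous, then (2.1) and (2.3) hold with $\omega=\chi=0$.*

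## 3. Proofs

We use three standard facts.

**(F1)** If $U\in RV_\rho$ and $x_n\sim y_n\to\infty$, then $U(x_n)\sim U(y_n)$. Also, $b\in RV_{1/\alpha}$, and Potter's bound $\bar F(\lambda x)\le2\lambda^{-3\alpha/4}\bar F(x)$ holds for all $\lambda\ge1$ once $x$ is large enough (Bingham, Goldie and Teugels (1987), Theorems 1.5.2, 1.5.12 and 1.5.6).

**(F2)** If $m$ blocks of consecutive $X_i$ are separated by gaps of at least $q$ indices, their joint law is within $m\beta(q)$ of the product of their laws in total variation (Eberlein (1984)).

**(F3)** For each $n$, let $\xi_1,\dots,\xi_m$ be i.i.d. with mean zero and $|\xi_j|\le c_n$, where $m=m_n\to\infty$ and $c_n\to0$. If $m\operatorname{Var}\xi_1\to\sigma^2\in[0,\infty)$, then $\sum_{j\le mt}\xi_j\Rightarrow\sigma B(t)$ in $D[0,1]$. For $\sigma>0$ this is Donsker's theorem for arrays (Prokhorov (1956)), and for $\sigma=0$ it follows from Kolmogorov's inequality.

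For a measurable function $f$ with $\mathrm Ef(X_1)^2<\infty$, define

$$C_n(f)=\frac1{\sqrt k}\max_{1\le l\le n}\left|\sum_{i=1}^n\Big\{I(i\le l)-\frac ln\Big\}f(X_i)\right|,\qquad V_q(f)=\frac n{qk}\operatorname{Var}\sum_{i=1}^qf(X_i).$$

Both $C_n$ and $V_q^{1/2}$ are seminorms. Since the weights in $C_n$ lie in $[-1,1]$,

$$C_n(f)\le\frac1{\sqrt k}\sum_{i=1}^n|f(X_i)|,\tag{3.1}$$

and by the Cauchy–Schwarz inequality,

$$V_q(f)\le\frac{rn}k\,\mathrm Ef(X_1)^2\qquad\text{for }q\le r.\tag{3.2}$$

**Lemma 1.** *Assume* **(A1)** *with $r\to\infty$, and let $\sigma\ge0$. Suppose that the functions $f=f_n$ satisfy $r\sup|f|=\mathrm o(\sqrt k)$ and $V_{[\varepsilon r]}(f)\to\sigma^2$ for every $0<\varepsilon<1$. Then*

$$W_n(t):=\frac1{\sqrt k}\sum_{i\le nt}\{f(X_i)-\mathrm Ef(X_1)\}\Rightarrow\sigma B(t)\quad\text{in }D[0,1],$$

*and $C_n(f)\Rightarrow\sigma\sup_t|B^\circ(t)|$.*

**Proof.** Letting $\varepsilon$ decrease to $0$ slowly enough with $n$, we obtain positive integers $q=\mathrm o(r)$ with $(n/r)\beta(q)\to0$ and $V_q(f)\to\sigma^2$. Put $p=[r/2]$, $m=[n/(p+q)]$ and $c_n=r\sup|f|/\sqrt k$, so that $m\sim n/p$ and $c_n\to0$.

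Divide $1,\dots,m(p+q)$ into blocks of lengths $p,q,p,q,\dots$. Let $\xi_j$ and $\eta_j$ be the sums of $k^{-1/2}\{f(X_i)-\mathrm Ef(X_1)\}$ over the $j$th long and the $j$th short block. For large $n$, we have $q\le p$, so that $|\xi_j|,|\eta_j|\le c_n$. Since $0\le[nt]-[mt](p+q)\le2r$, we also have

$$\sup_{0\le t\le1}\Big|W_n(t)-\sum_{j\le mt}\xi_j-\sum_{j\le mt}\eta_j\Big|\le4c_n.$$

As $m\beta(q)\to0$, **(F2)** allows us to treat each of the families $\{\xi_j\}$ and $\{\eta_j\}$, taken separately, as i.i.d. Now

$$m\operatorname{Var}\xi_1=\frac{mp}nV_p(f)\to\sigma^2,\qquad m\operatorname{Var}\eta_1=\frac{mq}nV_q(f)\to0.$$

By **(F3)**, the first sum converges weakly to $\sigma B$ and the second tends to $0$ uniformly in probability. Hence $W_n\Rightarrow\sigma B$. Finally, $C_n(f)$ differs from $\sup_t|W_n(t)-tW_n(1)|$ by at most $|W_n(1)|/n$, and the continuous mapping theorem applies. □

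For fixed $z\in\mathbb R$ and large $n$, define the deterministic threshold

$$u_z=b\Big(\frac n{k+z\sqrt k}\Big).$$

It is non-increasing in $z$, and $u_z\sim u_0=b(n/k)\to\infty$ by **(F1)**. The next lemma is the only place where **(A2)** is used.

**Lemma 2.** *If* **(A2)** *holds or $F$ is continuous, then $n\bar F(u_z)=k+z\sqrt k+\mathrm o(\sqrt k)$ for each fixed $z$.*

**Proof.** The definition of $b$ gives $n\bar F(u_z)\le k+z\sqrt k\le n\bar F(u_z-)$. It therefore suffices to show that

$$\bar F(u_z-)/\bar F(u_z)=1+\mathrm o(k^{-1/2}).\tag{3.3}$$

Only those $n$ for which $u_z$ is an atom of $F$ matter, so we may assume **(A2)**. The atoms are countable, and hence we can fix $\lambda>1$ which is not a ratio of two atoms. Put $R(x)=L(\lambda x)/L(x)$. By **(A2)** and **(F1)**,

$$R(x_n)=1+A\kappa(\lambda)k^{-1/2}+\mathrm o(k^{-1/2})\qquad\text{whenever }x_n\sim u_0.$$

Apply this once with $x_n=u_z$, and once with $x_n\in(u_z-1,u_z)$ chosen so that $|R(x_n)-R(u_z-)|\le1/k$. We obtain $R(u_z)/R(u_z-)=1+\mathrm o(k^{-1/2})$. When $u_z$ is an atom, $\lambda u_z$ is not, so this ratio equals $L(u_z-)/L(u_z)$, which is the left-hand side of (3.3). □

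**Proof of Theorem 1.** For $u>0$, put

$$f_u(x)=I(x>u),\qquad h_u(x)=(\log x-\log u)_+=\int_u^\infty f_s(x)\,\frac{\mathrm ds}s.$$

Writing $\hat u=X_{(k)}$, we have $T_n(\varphi_1)=C_n(f_{\hat u})$ and $T_n(\varphi_2)=C_n(h_{\hat u})$. Below, $q=[\varepsilon r]$ with an arbitrary fixed $0<\varepsilon<1$, and

$$Z_n(z)=\frac1{\sqrt k}\Big\{\sum_{i=1}^nI(X_i>u_z)-k\Big\}.$$

We begin with the indicators at deterministic thresholds. Lemma 2 and **(A3)** give $V_q(f_{u_0})\to1+\omega$. Hence, by Lemmas 1 and 2,

$$C_n(f_{u_0})\Rightarrow\sqrt{1+\omega}\,\sup_t|B^\circ(t)|\qquad\text{and}\qquad Z_n(0)=\mathrm O_P(1).\tag{3.4}$$

For fixed $z$, (3.2) and Lemma 2 give

$$V_q(f_{u_z}-f_{u_0})\le\frac{rn}k|\bar F(u_z)-\bar F(u_0)|=\mathrm O(r/\sqrt k)\to0.$$

So the same two lemmas, now with $\sigma=0$, yield

$$C_n(f_{u_z}-f_{u_0})=\mathrm o_P(1)\qquad\text{and}\qquad Z_n(z)=Z_n(0)+z+\mathrm o_P(1).\tag{3.5}$$

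Next, we pass to the random threshold. Fix an integer $J\ge1$. Every $u\in[u_J,u_{-J}]$ lies in $[u_{z+1/J},u_z]$ for one of the finitely many points $z=j/J$, $-J^2\le j<J^2$. For this $z$, we have $0\le f_u-f_{u_z}\le f_{u_{z+1/J}}-f_{u_z}$, and so by (3.1),

$$C_n(f_u-f_{u_0})\le C_n(f_{u_z}-f_{u_0})+Z_n(z+1/J)-Z_n(z).$$

By (3.5), the maximum of the right-hand side over these points is $1/J+\mathrm o_P(1)$.

On the other hand, $\hat u>u_z$ if and only if $Z_n(z)\ge0$, whether or not there are ties. Thus, by (3.4) and (3.5),

$$\limsup_nP(\hat u\notin[u_J,u_{-J}])\le\limsup_nP(|Z_n(0)|\ge J-1)\to0\qquad\text{as }J\to\infty.$$

Recall that $u_{\pm J}\sim u_0$. Letting first $n\to\infty$ and then $J\to\infty$, we conclude that

$$\hat u/u_0\xrightarrow{P}1\qquad\text{and}\qquad\Delta_n:=\sup_{\hat u\wedge u_0\le u\le\hat u\vee u_0}C_n(f_u-f_{u_0})\xrightarrow{P}0.\tag{3.6}$$

Since $|T_n(\varphi_1)-C_n(f_{u_0})|\le\Delta_n$, (2.1) follows from (3.4).

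We turn to the logarithmic excesses. With probability tending to one, $\hat u>0$ and $h_{\hat u}-h_{u_0}=\int_{\hat u}^{u_0}f_s\,\mathrm ds/s$. Taking the seminorm inside the integral and using (3.4) and (3.6), we get

$$|T_n(\varphi_2)-C_n(h_{u_0})|\le|\log(\hat u/u_0)|\,\{C_n(f_{u_0})+\Delta_n\}=\mathrm o_P(1).\tag{3.7}$$

It remains to find the limit of $C_n(h_{u_0})$. By Potter's bound and dominated convergence,

$$\frac{\mathrm Eh_u(X_1)^2}{\bar F(u)}=\int_0^\infty2y\,\frac{\bar F(ue^y)}{\bar F(u)}\,\mathrm dy\to\frac2{\alpha^2}\qquad\text{as }u\to\infty.\tag{3.8}$$

Also, $\{\mathrm Eh_u(X_1)\}^2\le\bar F(u)\,\mathrm Eh_u(X_1)^2$. Therefore $(n/k)\operatorname{Var}h_{u_0}(X_1)\to2/\alpha^2$, and **(A3)** gives $V_q(h_{u_0})\to(2+\chi)/\alpha^2$.

We truncate at $v=k^{2/\alpha}u_0$. Potter's bound gives $n\bar F(v)\le2k^{-1/2}\to0$. Hence, with probability tending to one, no observation exceeds $v$, and then $C_n(h_{u_0})=C_n(h_{u_0}-h_v)$. Further, $V_q(h_v)\to0$ by (3.2) and (3.8), so that

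$$V_q(h_{u_0}-h_v)\to\frac{2+\chi}{\alpha^2},\qquad\text{while}\qquad0\le h_{u_0}-h_v\le\frac2\alpha\log k.$$

Taking logarithms in (2.2) shows that $r\log k=\mathrm o(\sqrt k)$. Lemma 1 thus applies to $h_{u_0}-h_v$ and gives

$$C_n(h_{u_0})\Rightarrow\frac{\sqrt{2+\chi}}\alpha\,\sup_t|B^\circ(t)|.$$

Together with (3.7), this proves (2.3). □
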